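\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of regularity for the stationary Hall magnetohydrodynamic equations on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chae and Wolf showed that weak solutions of the stationary Hall-MHD system, with three components and two independent variables, are smooth. We give a short proof. One energy estimate for a derivative of the mollified magnetic field yields $\nabla B\in L^4_\loc$, and textbook linear theory does the rest. No energy equality for weak solutions, no logarithmic estimate and no hole filling is needed. Their Liouville type theorem is recovered as well.

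\medskip
\noindent{\bf keywords:} stationary Hall-MHD equations, regularity, mollification
\end{abstract}

\section{Introduction and the main theorems}

This note concerns the stationary Hall magnetohydrodynamic (Hall-MHD) system
\begin{align}
(v\cdot\nabla)v-\Delta v&=-\nabla p+(\nabla\times B)\times B+f,\label{eqv}\\
\nabla\times(B\times v)-\Delta B&=-\nabla\times((\nabla\times B)\times B)+\nabla\times g,\label{eqB}\\
\nabla\cdot v&=\nabla\cdot B=0.\label{eqdiv}
\end{align}
The velocity $v$, the magnetic field $B$ and the forces $f,g$ map $\R^2$ into $\R^3$, and $\nabla=(\partial_1,\partial_2,0)$. Throughout, $J=\nabla\times B$ is the current.

For the derivation of the model see \cite{adfl}, and for the Cauchy problem see \cite{cdl}. Chae and Wolf obtained partial regularity for the stationary system in three dimensions \cite{cw1} and for the time dependent system on the plane \cite{cw2}. Zeng and Zhang \cite{zz} proved regularity in three dimensions under the assumption that $B$ is bounded. On the plane the problem is critical, since a finite Dirichlet integral just fails to bound $B$, which is a coefficient of the top order part of \eqref{eqB}. It was solved by Chae and Wolf in \cite{cw3}, and theirs is the only proof known to us. They first establish a local energy equality for weak solutions, through a truncation, a weight, a commutator lemma and three successive limits. The resulting Caccioppoli inequality contains the mean values of $B$, for which only a logarithmic bound is available. A modified hole filling argument shows that these mean values are bounded, and a second hole filling gives H\"older continuity by Campanato's theorem. For higher regularity they refer to \cite{cw2}.

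We replace these steps by a direct proof that $\nabla B\in L^4_\loc$. Instead of shrinking the discs, we keep one cut-off function fixed and shrink a mollification parameter. The size of $B$ enters the energy estimate only through the gradient of the cut-off function, so it now contributes a lower order term. Moreover, the equation is tested only with smooth fields, so there is no energy equality to justify. The error caused by mollification is quadratic in the increments of $B$, and can be absorbed on a small disc.

The separate devices have precedents. For smooth solutions with small Dirichlet integral, the a priori estimate behind Theorem \ref{thmL4} is well known; see for instance \cite[Section 2]{js}. Lemma \ref{lemcomm} is a commutator estimate of the type of Constantin, E and Titi \cite{cet}; such estimates were applied to energy identities for Hall-MHD in \cite{ds}. Estimating a mollified solution and absorbing the error is the idea of Trudinger's proof of the Schauder estimates \cite{tr}. Our contribution is to combine them into a regularity proof for weak solutions. The only results used without proof are the textbook facts listed in the Appendix.

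\begin{defin}\label{defweak}
Let $f,g\in L^2_\loc(\R^2)$. Two divergence free fields $v,B\in W^{1,2}_\loc(\R^2)$ form a {\it weak solution} to \eqref{eqv}--\eqref{eqdiv} if
\begin{align}
\int\nabla v:\nabla\varphi&=\int (v\otimes v):\nabla\varphi+(J\times B+f)\cdot\varphi,\label{weakv}\\
\int\nabla B:\nabla\psi&=-\int(J\times B+B\times v-g)\cdot\nabla\times\psi\label{weakB}
\end{align}
for all $\varphi,\psi\in C^\infty_{\rm c}(\R^2;\R^3)$ with $\nabla\cdot\varphi=0$.
\end{defin}

This is the definition of \cite{cw3} without the global conditions $\nabla v,\nabla B,f,g\in L^2(\R^2)$, which we do not need.

\begin{rem}
A divergence free field $W\in W^{1,2}_\loc$ satisfies $-\Delta W=\nabla\times(\nabla\times W)$ and
\begin{equation}\label{stress}
(\nabla\times W)\times W=\sum_{i=1}^2\partial_i\Big(W^iW-\frac12|W|^2e_i\Big).
\end{equation}
By the first identity, \eqref{weakB} says that
\begin{equation}\label{hall}
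\nabla\times(J+J\times B-G)=0,\qquad \nabla\cdot B=0
\end{equation}
in the sense of distributions, with $G=v\times B+g$. Taking $\varphi=\nabla\times\psi$ in \eqref{weakv} gives $-\Delta(\nabla\times v)=\nabla\times N$, where $N=J\times B-(v\cdot\nabla)v+f$. Lemma \ref{lemlin}(a), applied to this equation and then to $-\Delta v=\nabla\times(\nabla\times v)$, shows that for $m\ge0$ and $1<q<\infty$
\begin{equation}\label{stokes}
N\in W^{m,q}_\loc\quad\Longrightarrow\quad v\in W^{m+2,q}_\loc.
\end{equation}
\end{rem}

Our main purpose is to prove the following theorem.

\begin{thm}[Chae--Wolf]\label{thmmain}
If $f,g\in C^\infty(\R^2)$, then every weak solution $(v,B)$ to \eqref{eqv}--\eqref{eqdiv} belongs to $C^\infty(\R^2)$.
\end{thm}

The second theorem of \cite{cw3} concerns the Hall system $\Delta B=\nabla\times(J\times B)$, that is, \eqref{hall} with $G=0$.

\begin{thm}[Chae--Wolf]\label{thmliou}
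If $B\in W^{1,2}_\loc(\R^2)$ solves \eqref{hall} with $G=0$, and $\nabla B\in L^2(\R^2)$, then $B$ is constant.
\end{thm}

In the preprint of \cite{cw3} the conclusion is written as $B\equiv0$. Every constant field is a solution, and constancy is what is proved there.

\section{A mollification criterion for higher integrability}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, and $D_r$ for the disc of radius $r$ about the origin. Fix $\eta\in C^\infty_{\rm c}(D_1)$ with $\eta\ge0$ and $\int\eta=1$, and put
\[
\eta_\var(x)=\var^{-2}\eta(x/\var),\qquad u^\var=\eta_\var*u,\qquad \delta_hu(x)=u(x-h)-u(x).
\]
The letter $c$ denotes constants that depend at most on $\eta$.

\begin{lem}\label{lemcrit}
Let $U\in W^{1,2}(\R^2;\R^3)$ and $\omega(r)=\sup_{|h|\le r}\|\delta_hU\|_4$. Suppose that there is a constant $K$ such that for all small $\var>0$
\begin{equation}\label{crit}
\|\nabla U^\var\|_4\le\frac1{16}\,\frac{\omega(\var)}{\var}+K.
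\end{equation}
Then $\nabla U\in L^4(\R^2)$.
\end{lem}

\begin{proof}
Since $U^\var-U=\int\eta_\var(h)\,\delta_hU\,dh$, we have $\|U-U^\var\|_4\le\omega(\var)$. For small $r$ and $\var=r/16$ it follows that
\[
\omega(r)\le2\|U-U^\var\|_4+r\|\nabla U^\var\|_4\le3\,\omega(r/16)+Kr.
\]
By iteration, $\omega(r)\le3^n\omega(16^{-n}r)+2Kr$ for every $n$. Sobolev's inequality \eqref{sob}, applied to $|\delta_hU|^2$, gives
\[
\|\delta_hU\|_4^2\le2\|\delta_hU\|_2\|\nabla\delta_hU\|_2\le4|h|\,\|\nabla U\|_2^2 .
\]
Hence $3^n\omega(16^{-n}r)\le2(3/4)^n\sqrt r\,\|\nabla U\|_2\to0$, and so $\omega(r)\le2Kr$. Thus the difference quotients of $U$ are bounded in $L^4$, which proves the claim.
\end{proof}

\section{Two estimates for the Hall term}

The first estimate is the usual Caccioppoli inequality (cf.\ \cite[Sections 3 and 4]{cw1}). We need it only for smooth fields.

\begin{lem}\label{lemcacc}
Let $w\in C^\infty(\R^2;\R^3)$ be divergence free, and let $H=\nabla\times w$. Suppose that $b,F\in L^2_\loc$ and that $\nabla\times(H+H\times b-F)=0$ in the sense of distributions. Then for every $\zeta\in C^\infty_{\rm c}(\R^2)$
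\[
\|\zeta\nabla w\|_2\le6M,\qquad\text{where}\quad M=\|\zeta F\|_2+\big\|(1+|b|)\,|\nabla\zeta|\,w\big\|_2 .
\]
\end{lem}

\begin{proof}
Test the equation with $\zeta^2w$. As $(H\times b)\cdot H=0$, we get
\[
\|\zeta H\|_2^2=\int\zeta^2F\cdot H-2\int\zeta(H+H\times b-F)\cdot(\nabla\zeta\times w)\le2M\|\zeta H\|_2+M^2,
\]
so $\|\zeta H\|_2\le3M$. The identity $\|\nabla u\|_2^2=\|\nabla\times u\|_2^2+\|\nabla\cdot u\|_2^2$ for $u=\zeta w$ now gives
$\|\zeta\nabla w\|_2\le\|\zeta H\|_2+3\big\||\nabla\zeta|\,w\big\|_2\le6M$.
\end{proof}

The point of the second estimate is that its right-hand side contains only increments of $B$, and no derivatives.

\begin{lem}\label{lemcomm}
Let $B\in W^{1,2}_\loc(\R^2;\R^3)$ be divergence free, and let $k\in\{1,2\}$. Then $R=\partial_k(J\times B)^\var-(\partial_kJ^\var)\times B$ satisfies, for almost every $x$,
\[
|R(x)|\le c\,\var^{-4}\int_{|h|<\var}|\delta_hB(x)|^2\,dh .
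\]
\end{lem}

\begin{proof}
Fix $x$ and put $W(y)=B(y)-B(x)$. Then $\nabla\cdot W=0$, $\nabla\times W=J$, and
\[
R(x)=\int(\partial_k\eta_\var)(x-y)\,\big((\nabla\times W)\times W\big)(y)\,dy .
\]
Insert \eqref{stress}, integrate by parts, and use $|\nabla^2\eta_\var|\le c\,\var^{-4}$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}

The following theorem is the critical step.

\begin{thm}\label{thmL4}
If $B,G\in W^{1,2}_\loc(\R^2)$ satisfy \eqref{hall}, then $B\in W^{1,4}_\loc(\R^2)$.
\end{thm}

\begin{proof}
By translation it suffices to work near the origin. Let $\rho>0$, to be chosen at the end, and take $\chi\in C^\infty_{\rm c}(D_\rho)$ with $0\le\chi\le1$ and $\chi=1$ on $D_{\rho/2}$. Put
\[
\kappa=\|\nabla B\|_{L^2(D_{2\rho})},\qquad U=\chi B,\qquad\omega(r)=\sup_{|h|\le r}\|\delta_hU\|_4 .
\]
We shall verify \eqref{crit} for $0<\var<\rho$. Below, $K$ denotes constants that may depend on $B,G,\rho,\chi,\eta$, but not on $\var$. Since $\delta_hU-\chi\,\delta_hB=(\delta_h\chi)\,B(\cdot-h)$ and $B\in L^4_\loc$,
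\begin{equation}\label{cut}
\|\delta_hU-\chi\,\delta_hB\|_4\le K\var\qquad\text{for }|h|\le\var .
\end{equation}

Let $w=\partial_kB^\var$ with $k\in\{1,2\}$. Mollifying and differentiating \eqref{hall}, we see that $w$ satisfies the hypothesis of Lemma \ref{lemcacc} with $b=B$ and $F=\partial_kG^\var-R$. By Lemma \ref{lemcomm}, Minkowski's inequality and \eqref{cut},
\[
\|\chi^2F\|_2\le\|\nabla G\|_{L^2(D_{2\rho})}+c\,\var^{-2}\sup_{|h|\le\var}\|\chi\,\delta_hB\|_4^2\le c\Big(\frac{\omega(\var)}\var\Big)^2+K .
\]
By H\"older's inequality and $B\in L^4_\loc$, we also have $\|(1+|B|)\,|\nabla(\chi^2)|\,w\|_2\le K\|\chi w\|_4$. Therefore Lemma \ref{lemcacc} with $\zeta=\chi^2$ gives
\begin{equation}\label{energy}
\|\chi^2\nabla w\|_2\le c\Big(\frac{\omega(\var)}\var\Big)^2+K\|\chi w\|_4+K .
\end{equation}

Next apply Sobolev's inequality \eqref{sob} to $\chi^2|w|^2$. Using $\|w\|_{L^2(D_\rho)}\le\kappa$ and then \eqref{energy}, we find
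\[
\|\chi w\|_4^2\le2\kappa\|\chi^2\nabla w\|_2+K\le c\,\kappa\Big(\frac{\omega(\var)}\var\Big)^2+K\|\chi w\|_4+K .
\]
As $w$ is smooth, $\|\chi w\|_4$ is finite, and Young's inequality yields
\[
\|\chi w\|_4\le c\sqrt\kappa\;\frac{\omega(\var)}\var+K .
\]
Finally, since $\int\partial_k\eta_\var=0$,
\[
\partial_kU^\var-\chi w=\int\partial_k\eta_\var(h)\,(\delta_hU-\chi\,\delta_hB)\,dh .
\]
By \eqref{cut} and $\|\nabla\eta_\var\|_1\le c/\var$, the $L^4$ norm of this difference is at most $K$. Summing over $k$, we obtain
\[
\|\nabla U^\var\|_4\le c\sqrt\kappa\;\frac{\omega(\var)}\var+K .
\]
Here $c$ does not depend on $\rho$, while $\kappa\to0$ as $\rho\to0$. Choose $\rho$ so that $c\sqrt\kappa\le\frac1{16}$. Then Lemma \ref{lemcrit} gives $\nabla U\in L^4(\R^2)$, and hence $\nabla B\in L^4(D_{\rho/2})$.
\end{proof}

In particular $B$ is H\"older continuous, and what remains is linear theory. As in \cite{zz}, we reduce \eqref{hall} to a scalar elliptic equation. The unknown there is the electric potential; on the plane one can use $B^3$.

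\begin{lem}\label{lemboot}
Let $B\in W^{1,2}_\loc(\R^2)$ solve \eqref{hall}. If $B,G\in C^{m,1/2}_\loc$ for some $m\ge0$, then $B\in C^{m+1,1/2}_\loc$.
\end{lem}

\begin{proof}
Write $B'=(B^1,B^2)$, $\Psi=B^3$ and $j=J^3$. Then
\[
J=(\partial_2\Psi,\,-\partial_1\Psi,\,j),\qquad J\times B=(-jB^2,\;jB^1,\;B'\cdot\nabla\Psi)-\tfrac12\nabla(\Psi^2).
\]
The first two components of the curl in \eqref{hall} show that $j=G^3+\lambda-B'\cdot\nabla\Psi$ for a constant $\lambda$. The third reads $-\Delta\Psi+\nabla\cdot(jB')=\partial_1G^2-\partial_2G^1$. Eliminating $j$, we get
\[
\nabla\cdot\big((I+B'\otimes B')\nabla\Psi\big)=\nabla\cdot\big((G^3+\lambda)B'+(-G^2,G^1)\big).
\]
By Lemma \ref{lemlin}(b), $\nabla\Psi\in C^{m,1/2}_\loc$. Hence $j$ and $J$ are in $C^{m,1/2}_\loc$, and the same lemma applied to $-\Delta B=\nabla\times J$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
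Since $v,B\in W^{1,2}_\loc\subset L^4_\loc$, we have $N\in L^{4/3}_\loc$. By \eqref{stokes}, $v\in W^{2,4/3}_\loc\subset W^{1,4}_\loc\subset L^\infty_\loc$. Consequently $G=v\times B+g\in W^{1,2}_\loc$, and Theorem \ref{thmL4} gives $B\in W^{1,4}_\loc$.

Now suppose that $v,B\in W^{m,4}_\loc$ for some $m\ge1$. This space is an algebra, so \eqref{stress} and $(v\cdot\nabla)v=\nabla\cdot(v\otimes v)$ show that $N\in W^{m-1,4}_\loc$. By \eqref{stokes}, $v\in W^{m+1,4}_\loc\subset C^{m,1/2}_\loc$. As $B,G\in C^{m-1,1/2}_\loc$, Lemma \ref{lemboot} gives $B\in C^{m,1/2}_\loc$. Then also $G\in C^{m,1/2}_\loc$, and a second application gives $B\in C^{m+1,1/2}_\loc\subset W^{m+1,4}_\loc$. By induction, $v$ and $B$ are smooth.
\end{proof}

\section{Proof of Theorem \ref{thmliou}}

By Theorem \ref{thmL4} and Lemma \ref{lemboot} with $G=0$, the field $B$ is smooth. We conclude by selecting good annuli, as in \cite[Section 5]{cw3}.

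For $n\ge1$ let $A_n=D_{2^{n+1}}\setminus D_{2^n}$ and $a_n=\|\nabla B\|_{L^2(A_n)}$, and let $\Lambda_n$ be the mean value of $B$ over $A_n$. The Sobolev--Poincar\'e inequality on $A_n$ and on $A_n\cup A_{n+1}$ gives, by scaling,
\[
\|B-\Lambda_n\|_{L^4(A_n)}\le c\,2^{n/2}a_n,\qquad|\Lambda_{n+1}-\Lambda_n|\le c\,(a_n+a_{n+1}).
\]
Since $\sum a_n^2<\infty$, the Cauchy--Schwarz inequality shows that $|\Lambda_n|\le K\sqrt n$, where $K$ denotes constants independent of $n$. Hence $\|1+|B|\|_{L^4(A_n)}\le K2^{n/2}\sqrt n$.

Take $\zeta\in C^\infty_{\rm c}(D_{2^{n+1}})$ with $\zeta=1$ on $D_{2^n}$ and $|\nabla\zeta|\le c\,2^{-n}$. Lemma \ref{lemcacc} with $w=B-\Lambda_n$, $b=B$ and $F=0$ yields
\[
\|\nabla B\|_{L^2(D_{2^n})}\le c\,2^{-n}\|1+|B|\|_{L^4(A_n)}\|B-\Lambda_n\|_{L^4(A_n)}\le K\sqrt n\,a_n .
\]
The convergence of $\sum a_n^2$ forces $\liminf_{n\to\infty}na_n^2=0$. Thus $\nabla B=0$. \qed

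\appendix
\section{Auxiliary facts}

We use the following properties of Sobolev functions on the plane (see \cite[Chapter 7]{gt}). Sobolev's inequality states that
\begin{equation}\label{sob}
\|\phi\|_2\le\|\nabla\phi\|_1\qquad\text{for }\phi\in W^{1,1}(\R^2).
\end{equation}
One has $W^{1,2}_\loc\subset W^{1,4/3}_\loc\subset L^4_\loc$. For $m\ge1$ the space $W^{m,4}_\loc$ is an algebra contained in $C^{m-1,1/2}_\loc$. For $1<q<\infty$ one has $\|\delta_hu\|_q\le|h|\,\|\nabla u\|_q$; conversely, if $u\in L^q$ and $\|\delta_hu\|_q=O(|h|)$ as $h\to0$, then $\nabla u\in L^q$. On a fixed annulus $A$, the Sobolev--Poincar\'e inequality bounds the $L^4(A)$ distance of $u$ from its mean value by a constant times $\|\nabla u\|_{L^2(A)}$.

We also use interior regularity for a single linear equation.

\begin{lem}\label{lemlin}
Let $m\ge0$ be an integer.

{\rm(a)} If $u\in L^1_\loc(\R^2)$ and $\Delta u=\nabla\cdot F$ in the sense of distributions, with $F\in W^{m,q}_\loc$ and $1<q<\infty$, then $u\in W^{m+1,q}_\loc$.

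{\rm(b)} Let $a\in C^{m,1/2}_\loc$ be a symmetric matrix field with $a\ge I$. If $u\in W^{1,2}_\loc(\R^2)$ is a weak solution of $\nabla\cdot(a\nabla u)=\nabla\cdot F$ with $F\in C^{m,1/2}_\loc$, then $u\in C^{m+1,1/2}_\loc$.
\end{lem}

Part (a) is the Calder\'on--Zygmund theorem \cite[Theorem 9.9]{gt} combined with Weyl's lemma. Part (b) is Schauder's theorem for equations in divergence form \cite[Chapter 5]{gm}. Each component of a curl is a planar divergence, so both parts apply componentwise to $\Delta u=\nabla\times F$.

\end{document}
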